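\documentclass[12pt,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\br}{[\,\cdot\,,\cdot\,]}

\begin{document}

\title{Cyclic extensions of Moufang loops and $2$-Engel Lie rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Moufang loop, abelian-by-cyclic loop, cyclic extension, $2$-Engel Lie ring, autotopism}
\subjclass{20N05}

\begin{abstract}
We determine all abelian-by-cyclic Moufang loops. Each is given by one multiplication formula from a $2$-Engel Lie ring equipped with a compatible permutation. This removes both hypotheses from the description of split $3$-divisible abelian-by-cyclic Moufang loops due to Dr\'apal and Vojt\v echovsk\'y. More generally, we describe the cyclic extensions of an arbitrary Moufang loop, of arbitrary degree, by means of a twisted Moufang identity. As applications, we decide when two abelian-by-cyclic extensions are isomorphic, and we find all orders of the kernel and the quotient for which a nonassociative one exists.
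\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal subloop of a Moufang loop $Q$, and let $Q/X\cong\Z/n\Z$ be generated by $aX$, where $n\ge 0$. If $Q$ is a group, then H\"older's theorem recovers $Q$ from $X$, the conjugation by $a$ and the element $a^n$, and it says which such data occur \cite[\S15.3]{Hall}. For Moufang loops these data are not enough, even if $X$ is an abelian group. As Gagola points out in \cite{Gagola2014}, they do not distinguish the two commutative Moufang loops of order $81$ and exponent $3$.

In this paper we supply the missing data. The main results are Theorem \ref{Th:Holder} (all cyclic extensions of any Moufang loop), Theorem \ref{Th:Main} (an explicit description of all abelian-by-cyclic Moufang loops), Theorem \ref{Th:Iso} (an isomorphism criterion) and Theorem \ref{Th:Orders} (the possible orders in the nonassociative case).

\subsection{Earlier work on cyclic extensions}

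For a general Moufang loop $X$, the known results assume that the cyclic factor has order coprime to three. Under this assumption Gagola \cite{Gagola2014} expressed the multiplication of $Q$ in terms of a semiautomorphism of $X$, and Dr\'apal \cite{Drapal} gave conditions on the semiautomorphism under which the formula yields a Moufang loop. Grishkov and Zavarnitsine \cite{GZ2016} obtained multiplication formulas without this assumption, but these are computed inside a group with triality that must be given in advance.

The abelian-by-cyclic case goes back to Chein and Rajah \cite{CheinRajah}, who asked whether $Q$ must be a group when $X$ is an abelian group of odd order. Gagola \cite{Gagola2012} proved that such a loop has a normal subgroup of index dividing three. Nonassociative examples of order $3q^3$ appear in the work of Rajah \cite{Rajah}. Grishkov and Zavarnitsine \cite{GZ2013} constructed a series of examples with $X=R\oplus R\oplus R$ for a commutative ring $R$, in which either $n=3$ or $R$ has characteristic two.

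The closest work is that of Dr\'apal and Vojt\v echovsk\'y \cite{DV}. They built abelian-by-cyclic Moufang loops from so-called construction pairs \cite[Theorem 4.7]{DV}. They proved that every split $3$-divisible abelian-by-cyclic Moufang loop arises in this way, and that the remaining $3$-divisible ones are homomorphic images of such loops \cite[Theorems 10.4 and 10.6]{DV}. They also noted that their construction misses some split loops, among them all nonassociative commutative ones.

\subsection{The results}

The following notion is modelled on the construction pairs of \cite{DV}. Throughout the paper, square brackets denote a biadditive mapping and never a loop commutator. We often write $fx$ for $f(x)$.

\begin{definition}\label{Df:Engel}
Let $(X,+)$ be an abelian group, $f$ a permutation of $X$, and $\br:X\times X\to X$ an alternating biadditive mapping. Then $(f,\br)$ is an \emph{Engel pair} if for all $x,y,z\in X$
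\begin{gather}
 f^{-1}(fx+fy)=x+y+[x,y]+f^{-1}[x,y]+f^{-2}[x,y],\tag{E1}\label{E1}\\
 [[x,y],x]=0\quad\text{and}\quad 3[[x,y],z]=0,\tag{E2}\label{E2}\\
 [fx,y]=f^{-1}[x,y].\tag{E3}\label{E3}
\end{gather}
\end{definition}

Condition \eqref{E2} says that $(X,+,\br)$ is a $2$-Engel Lie ring. A construction pair satisfies \eqref{E1} and \eqref{E3}, but its bracket is symmetric and $[[x,y],z]=0$. Neither of these two properties holds in general.

Let $D$ be the subgroup of $X$ generated by all brackets. We will see that $f$ restricts to an automorphism of $D$, so we can define endomorphisms $S_k$ of $D$ by
\begin{equation}\label{Eq:S}
 S_k=\sum_{0\le i<k}f^{-i}\quad(k\ge 0),\qquad S_k=-\sum_{k\le i<0}f^{-i}\quad(k<0).
\end{equation}
Theorem \ref{Th:Main} states that the abelian-by-cyclic Moufang loops are precisely the loops with elements $a^ix$ and rules
\begin{equation}\label{Eq:Main}
 a^ix\cdot a^jy=a^{i+j}\big(f^{-j}x+y+(S_{i+j}-S_{-j})[x,y]\big),\qquad a^{i+n}x=a^i(c+x),
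\end{equation}
where $(f,\br)$ is an Engel pair on $X$ and $c\in X$ satisfies
\begin{equation}\label{Eq:Close}
 f^n=\id_X,\qquad S_n=0,\qquad fc=c,\qquad [c,X]=0,\qquad\text{and } c=0\text{ if }n=0.
\end{equation}
There is no assumption on $X$ or $n$, and the extension need not split. The first rule in \eqref{Eq:Main} is the formula of \cite{DV} with a sign attached to the sum. Although $f$ need not be additive, Proposition \ref{Pr:Linear} obtains all Engel pairs from linear data.

We deduce this from a theorem in which $X$ is an arbitrary Moufang loop.

\begin{definition}\label{Df:System}
Let $\circ_k$ ($k\in\Z$) be loop operations on a set $X$ with a common identity element $1$, and let $f$ be a permutation of $X$. Then $(f,\circ)$ is an \emph{extension system} if for all $x,y,z\in X$ and $k\in\Z$
\begin{gather}
 f(x\circ_{k+3}y)=fx\circ_k fy,\tag{S1}\label{S1}\\
 (x\circ_{k+1}y)\circ_k(z\circ_{k-1}fx)=(x\circ_1(y\circ_kz))\circ_0fx.\tag{S2}\label{S2}
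\end{gather}
Write $xy$ for $x\circ_0y$. For $n>0$, an element $c\in X$ is \emph{$n$-admissible} if for all $x,y\in X$ and $k\in\Z$
\begin{gather}
 f(c)=c,\qquad f^n(x)\,c=cx,\tag{S3}\label{S3}\\
 (cx)\circ_ky=c\,(x\circ_{k+n}y).\tag{S4}\label{S4}
\end{gather}
The only \emph{$0$-admissible} element is $c=1$.
\end{definition}

Theorem \ref{Th:Holder} states that the cyclic extensions of $X$ correspond to extension systems with an admissible element. By \eqref{S1}, a system is determined by $f$, $\circ_0$, $\circ_1$ and $\circ_2$, and by Lemma \ref{Lm:Finite} only four values of $k$ need to be tested. If $f=\id_X$ and all operations coincide, then \eqref{S2} is the Moufang identity.

The operations $\circ_k$ will be restrictions of the classical isotopes $xa^{-k}\cdot a^ky$ of a Moufang loop \cite[Chapter VII]{Bruck}. A criterion that runs over all isotopes already appears, in the language of triality, in \cite{GZ2013}. The key step here is Proposition \ref{Pr:Propagate}. The Moufang identity of the extension relates $\circ_{k-d}$, $\circ_k$ and $\circ_{k+d}$ for every $d$, and we show that the case $d=1$ implies all the others.

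Two limitations should be stated. For a general $X$ we give necessary and sufficient identities, and we solve them only when $X$ is an abelian group. Also, Theorem \ref{Th:Iso} concerns isomorphisms that respect $X$. It decides abstract isomorphism when $|X|$ and $n$ are coprime, but not in general.

\section{Background}

\subsection{Loops}

The facts in this subsection are in \cite{Bruck}. Mappings are composed from right to left, and $L_x(y)=xy=R_y(x)$. An \emph{autotopism} of a loop is a triple $(\alpha,\beta,\gamma)$ of permutations with $\alpha(x)\beta(y)=\gamma(xy)$. Autotopisms form a group under componentwise composition.

A loop has the \emph{inverse property} if $L_x^{-1}$ is a left translation and $R_x^{-1}$ is a right translation for every $x$. Such a loop has two-sided inverses, and the inversion $J$ satisfies $JL_xJ=R_{x^{-1}}=R_x^{-1}$ and $JR_xJ=L_{x^{-1}}=L_x^{-1}$. If $(\alpha,\beta,\gamma)$ is an autotopism of an inverse property loop, then so are
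\begin{equation}\label{Eq:Triality}
 (\gamma,J\beta J,\alpha),\qquad (J\alpha J,\gamma,\beta),\qquad (J\beta J,J\alpha J,J\gamma J).
\end{equation}

A loop is \emph{Moufang} if it satisfies $xy\cdot zx=(x\cdot yz)x$. It then has the inverse property, satisfies $x(y\cdot xz)=(xyx)z$, and is diassociative, that is, any two elements generate a group. If an element $e$ of a Moufang loop satisfies $eu=ue$ and $eu\cdot v=e\cdot uv$ for all $u,v$, then $e$ is central and $\langle e\rangle$ is a normal subloop.

\subsection{Brackets}\label{Ss:Brackets}

Let $\br$ be an alternating biadditive mapping on an abelian group $X$, and put $\tau(x,y,z)=[[x,y],z]$. If $[[x,y],x]=0$ identically, then $\tau$ is an alternating triadditive mapping. In particular,
\[
 \tau(x,y,z)=\tau(y,z,x)=-[x,[y,z]],
\]
and the Jacobi identity is equivalent to $3\tau=0$.

It is well known that \eqref{E2} implies
\begin{equation}\label{Eq:Class3}
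 [D,D]=0\quad\text{and}\quad [[D,X],X]=0.
\end{equation}
Indeed, $\sigma(x,y,z,w)=[\tau(x,y,z),w]$ is skew-symmetric in $x,y,z$ and in $z,w$, hence in all four variables. It equals $\tau(z,w,[x,y])=[[z,w],[x,y]]$, so $\sigma(x,y,z,w)=-\sigma(z,w,x,y)=-\sigma(x,y,z,w)$. As $3\sigma=0$, we get $\sigma=0$.

\section{Extension systems and their properties}

Let $f$ and $\circ_k$ be as in Definition \ref{Df:System}, and let $L^k_x$ and $R^k_x$ be the translations of $(X,\circ_k)$. For $d\in\Z$ consider the following condition.
\begin{itemize}
\item[$(A_d)$] For every $x\in X$ there is a permutation $U^d_x$ of $X$, independent of $k$, such that $(L^{k+d}_x,\,R^{k-d}_{f^dx},\,U^d_x)$ is an autotopism of $(X,\circ_k)$ for all $k\in\Z$.
\end{itemize}
Written out, $(A_d)$ says that $(x\circ_{k+d}y)\circ_k(z\circ_{k-d}f^dx)=U^d_x(y\circ_kz)$. Setting $z=1$, and then $y=1$, we see that it implies
\begin{equation}\label{Eq:U}
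 U^d_x=R^k_{f^dx}L^{k+d}_x=L^{k+d}_xR^k_{f^dx}\qquad\text{for all }k\in\Z.
\end{equation}
In particular, \eqref{S2} is equivalent to $(A_1)$.

\begin{lemma}\label{Lm:IP}
In an extension system, all the loops $(X,\circ_k)$ have the inverse property. They have the same inversion $J$, and $fJ=Jf$.
\end{lemma}
\begin{proof}
Given $k$ and $y$, choose $x$ with $x\circ_{k+1}y=1$. By $(A_1)$ and \eqref{Eq:U},
\[
 R^{k-1}_{fx}=U^1_xL^k_y=R^{k-1}_{fx}L^k_xL^k_y,
\]
so $L^k_x=(L^k_y)^{-1}$. In particular $x\circ_ky=1$, so $y$ has the same left inverse for $\circ_k$ and $\circ_{k+1}$. Given $z$, choose $x$ with $z\circ_{k-1}fx=1$. Then $L^{k+1}_x=U^1_xR^k_z=L^{k+1}_xR^k_{fx}R^k_z$, so $R^k_{fx}=(R^k_z)^{-1}$. Finally, $fJ=Jf$ by \eqref{S1}.
\end{proof}

\begin{proposition}\label{Pr:Propagate}
An extension system satisfies $(A_d)$ for every $d\in\Z$.
\end{proposition}
\begin{proof}
Apply the third transformation of \eqref{Eq:Triality} to $(A_1)$. With $w=f(x)^{-1}$, this gives the autotopism $(L^{k-1}_w,R^{k+1}_{f^{-1}w},JU^1_xJ)$ of $(X,\circ_k)$. Hence $(A_{-1})$ holds. It now suffices to show that $(A_d)$ implies $(A_{d+e})$ for $e=\pm1$.

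Let $x\in X$ and $y=f^dx$. Apply the first transformation of \eqref{Eq:Triality} to $(A_d)$ at $x$, and the second one to $(A_e)$ at $y$. We obtain the autotopisms
\[
 A=\big(U^d_x,\ (L^{k-d}_y)^{-1},\ L^{k+d}_x\big)\quad\text{and}\quad
 B=\big((R^{k+e}_y)^{-1},\ U^e_y,\ R^{k-e}_{f^ey}\big)
\]
of $(X,\circ_k)$. By \eqref{Eq:U}, $U^d_x=R^{k+e}_yL^{k+d+e}_x$ and $U^e_y=R^{k-d-e}_{f^ey}L^{k-d}_y$. Therefore
\[
 BA=\big(L^{k+d+e}_x,\ R^{k-d-e}_{f^{d+e}x},\ V_k\big),\qquad\text{where } V_k=R^{k-e}_{f^{d+e}x}L^{k+d}_x.
\]
Evaluating the autotopism $BA$ with second argument $1$ gives $V_k=R^k_{f^{d+e}x}L^{k+d+e}_x=V_{k+e}$. Since $e=\pm1$, the permutation $V_k$ does not depend on $k$, and $(A_{d+e})$ follows.
\end{proof}

\begin{lemma}\label{Lm:Finite}
Assume \eqref{S1}. If \eqref{S2} holds for $k\in\{0,1,2,3\}$, then it holds for all $k$. The same is true for \eqref{S4}, provided that $f(c)=c$.
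\end{lemma}
\begin{proof}
Put $U_x=R^0_{fx}L^1_x$. By \eqref{S1}, the triple $(L^{k+4}_x,R^{k+2}_{fx},U_x)$ is an autotopism of $\circ_{k+3}$ if and only if $(L^{k+1}_{fx},R^{k-1}_{f^2x},fU_xf^{-1})$ is an autotopism of $\circ_k$. The instances $k=0$ and $k=3$ of \eqref{S2} thus give $fU_xf^{-1}=U_{fx}$. Hence the instances $k$ and $k+3$ are equivalent for every $k$.

Setting $k=3$ and $x=1$ in \eqref{S4} gives $c\circ_3y=cy$, so $f(cy)=cf(y)$ by \eqref{S1}. Applying $f$ now shows that the instances $k+3$ and $k$ of \eqref{S4} are equivalent.
\end{proof}

\section{Moufang loops obtained from extension systems}

We begin with an infinite cyclic factor.

\begin{theorem}\label{Th:Infinite}
Let $\circ_k$ be loop operations on $X$ with a common identity element, and let $f$ be a permutation of $X$ satisfying \eqref{S1}. Then $\Z\times X$ with the multiplication
\begin{equation}\label{Eq:Mult}
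 (i,x)(j,y)=(i+j,\ f^{-j}x\circ_{i+2j}y)
\end{equation}
is a loop. It is Moufang if and only if \eqref{S2} holds.
\end{theorem}
\begin{proof}
By \eqref{S1}, $f(1)=1$ and $f^{-r}(x\circ_ky)=f^{-r}x\circ_{k+3r}f^{-r}y$ for all $r$. Clearly \eqref{Eq:Mult} defines a loop with identity element $(0,1)$. Let $u=(i,x)$, $v=(j,y)$, $w=(k,z)$, and put
\[
 d=i+j+k,\quad m=3i+j+2k,\quad x'=f^{-d}x,\quad y'=f^{-i-k}y,\quad z'=f^{-i}z.
\]
We have $uv=(i+j,f^{-j}x\circ_{i+2j}y)$ and $wu=(i+k,z'\circ_{2i+k}x)$. Since $m+d=(i+2j)+3(i+k)$ and $m-d=2i+k$, we get
\begin{equation}\label{Eq:Both}
 uv\cdot wu=\big(i+d,\ (x'\circ_{m+d}y')\circ_m(z'\circ_{m-d}f^dx')\big),\qquad
 vw=\big(d-i,\ f^i(y'\circ_mz')\big).
\end{equation}

Suppose that \eqref{S2} holds. By Proposition \ref{Pr:Propagate}, $uv\cdot wu=(i+d,U^d_{x'}(y'\circ_mz'))$, which depends only on $u$ and $vw$. Replacing $v$ by $vw$ and $w$ by the identity element, we conclude that $uv\cdot wu=(u\cdot vw)u$.

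Conversely, suppose that the loop is Moufang. Take $i=0$ and $j+k=1$, so that $d=1$, while $m=k+1$ and $x',y',z'$ are arbitrary. Then \eqref{Eq:Both} gives $(A_1)$, where $U^1_{x'}$ is the permutation that $R_uL_u$ induces on $\{1\}\times X$.
\end{proof}

\begin{proposition}\label{Pr:Inner}
Let $X$ be a normal subloop of a Moufang loop $Q$ and let $a\in Q$. For $x,y\in X$ define
\begin{equation}\label{Eq:Data}
 f(x)=axa^{-1},\qquad x\circ_ky=a^{-k}(a^kx\cdot y).
\end{equation}
Then $(f,\circ)$ is an extension system on $X$, and
\begin{equation}\label{Eq:Inner}
 a^ix\cdot a^jy=a^{i+j}(f^{-j}x\circ_{i+2j}y)
\end{equation}
for all $i,j\in\Z$. If $n\ge0$ and $a^n\in X$, then $a^n$ is $n$-admissible.
\end{proposition}
\begin{proof}
By normality, $f$ permutes $X$ and each $\circ_k$ is a loop operation on $X$ with identity element $1$. By diassociativity, $a^j(a^ix)a^j=a^{i+2j}f^{-j}(x)$. The identity $b(u\cdot bv)=(bub)v$ with $b=a^j$ therefore gives
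\[
 a^ix\cdot a^jy=a^{-j}\big(a^{i+2j}f^{-j}(x)\cdot y\big)=a^{i+j}(f^{-j}x\circ_{i+2j}y).
\]
Next consider $(a\cdot a^kx)(ya)=a(a^kx\cdot y)a$. The left side is $a^{k+1}x\cdot af^{-1}(y)=a^{k+2}(f^{-1}x\circ_{k+3}f^{-1}y)$, and the right side is $a^{k+2}f^{-1}(x\circ_ky)$. This proves \eqref{S1}. By \eqref{Eq:Inner}, the mapping $(i,x)\mapsto(i,a^ix)$ embeds the loop \eqref{Eq:Mult} in the Moufang loop $\Z\times Q$. Hence \eqref{S2} holds by Theorem \ref{Th:Infinite}.

If $c=a^n\in X$, then \eqref{S3} is clear from diassociativity, and \eqref{S4} follows from
\[
 a^k\big((cx)\circ_ky\big)=a^{k+n}x\cdot y=a^{k+n}(x\circ_{k+n}y)=a^k\big(c\,(x\circ_{k+n}y)\big).\qedhere
\]
\end{proof}

A \emph{marked extension of $X$ of degree $n\ge0$} is a pair $(Q,a)$ such that $Q$ is a Moufang loop, $X\unlhd Q$, and $aX$ generates $Q/X\cong\Z/n\Z$. Two marked extensions $(Q,a)$ and $(Q',a')$ are \emph{equivalent} if some isomorphism $Q\to Q'$ fixes $X$ pointwise and maps $a$ to $a'$.

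\begin{theorem}[Cyclic extensions of Moufang loops]\label{Th:Holder}
Let $X$ be a Moufang loop and $n\ge0$. The formulas \eqref{Eq:Data} and $c=a^n$ define a bijection between
\begin{enumerate}
\item[(i)] the equivalence classes of marked extensions $(Q,a)$ of $X$ of degree $n$, and
\item[(ii)] the triples $(f,\circ,c)$ in which $(f,\circ)$ is an extension system on $X$, the operation $\circ_0$ is the multiplication of $X$, and $c$ is $n$-admissible.
\end{enumerate}
The multiplication of $Q$ is given by \eqref{Eq:Inner} and $a^{i+n}x=a^i(cx)$.
\end{theorem}
\begin{proof}
The mapping is well defined by Proposition \ref{Pr:Inner}. Every element of $Q$ is uniquely of the form $a^ix$, where $0\le i<n$ if $n>0$. The two stated rules thus determine the multiplication table, so the mapping is injective.

Let $(f,\circ,c)$ be as in (ii), and let $M$ be the Moufang loop \eqref{Eq:Mult}. Identify $X$ with the normal subloop $\{0\}\times X$ and put $a=(1,1)$. Then $a^ix=(i,x)$, and \eqref{Eq:Data} returns the given system. This finishes the proof if $n=0$.

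Suppose that $n>0$. Setting $x=1$ in \eqref{S4} gives $L^k_c=L^0_c$ for all $k$. Then $R^k_c=R^0_c$ by Lemma \ref{Lm:IP}, and $f(cy)=f(c\circ_3y)=cf(y)$ by \eqref{S1} and \eqref{S3}. For $e=(-n,c)$ we therefore have
\[
 e\,(j,y)=(j-n,\ cy)=(j-n,\ f^n(y)\,c)=(j,y)\,e.
\]
Using \eqref{S4}, we also have
\begin{align*}
 \big(e\,(i,x)\big)(j,y)&=\big(i+j-n,\ (cf^{-j}x)\circ_{i+2j-n}y\big)\\
 &=\big(i+j-n,\ c\,(f^{-j}x\circ_{i+2j}y)\big)=e\big((i,x)(j,y)\big).
\end{align*}
Hence $e=a^{-n}c$ is central in $M$, and $\langle e\rangle\cap X=1$. The loop $M/\langle e\rangle$, marked by the image of $a$, is an extension of $X$ of degree $n$ with the prescribed triple.
\end{proof}

\begin{remark}
Suppose that $a=b^3$, and let $g$ be the conjugation by $b$ on $X$. Then \eqref{S1} for the system of $b$ gives $x\circ_ky=g^{-k}(g^kx\cdot g^ky)$. This is why one permutation suffices in the coprime case, where \eqref{Eq:Inner} becomes the formula of \cite{Gagola2014}.
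\end{remark}

\section{Engel pairs and their properties}

Recall that $D$ is the subgroup generated by all brackets and that $\tau(x,y,z)=[[x,y],z]$.

\begin{lemma}\label{Lm:Engel}
Let $(f,\br)$ be an Engel pair on $(X,+)$. Let $x,y\in X$, $t\in D$ and $k,l\in\Z$. Then:
\begin{enumerate}
\item[(i)] $f(-x)=-f(x)$ and $[f^kx,y]=[x,f^ky]=f^{-k}[x,y]$; in particular $[x,f^kx]=0$,
\item[(ii)] $f[t,x]=[ft,x]=[t,fx]=[t,x]$,
\item[(iii)] $f(x+t)=fx+ft$, and $f$ induces automorphisms of $D$ and of $X/D$,
\item[(iv)] $S_{k+l}=S_k+f^{-k}S_l$, $\ 2S_3=0$, and $S_k[t,x]=[S_kt,x]=k[t,x]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Setting $y=0$ in \eqref{E3} gives $f(0)=0$. Setting $y=-x$ in \eqref{E1} then gives $f(-x)=-f(x)$. The rest follows from \eqref{E3} and antisymmetry.

(ii) Interchanging $x$ and $y$ in \eqref{E1} shows that
\begin{equation}\label{Eq:2S3}
 2(s+f^{-1}s+f^{-2}s)=0\quad\text{for every bracket }s.
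\end{equation}
Let $s=\tau(x,y,z)$. By (i), $\tau(fx,y,z)=[f^{-1}[x,y],z]=fs$, and also $\tau(fx,y,z)=\tau(y,z,fx)=f^{-1}s$. So $f^{-2}s=s$, and \eqref{Eq:2S3} reads $2(2s+f^{-1}s)=0$. Both $s$ and $f^{-1}s$ are values of $\tau$ and hence are annihilated by $3$. Thus $f^{-1}s=-2s=s$. This proves $[t,fx]=[t,x]$ for brackets $t$, and then for all $t\in D$ by additivity. The other equalities follow from (i).

(iii) By (ii) and $3[x,t]=0$, the case $y=t$ of \eqref{E1} says that $f(x+t)=fx+ft$. Since $f$ permutes the brackets, it restricts to an automorphism of $D$. It therefore permutes the cosets of $D$, and it does so additively by \eqref{E1}.

Part (iv) follows from \eqref{Eq:S}, \eqref{Eq:2S3} and (ii).
\end{proof}

The next result shows that the nonlinear condition \eqref{E1} creates no obstruction. It is not needed in the proofs that follow.

\begin{proposition}\label{Pr:Linear}
Let $(X,+,\br)$ be a $2$-Engel Lie ring. Let $\phi$ be an automorphism of $(X,+)$ such that
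\begin{equation}\label{Eq:Linear}
 [\phi x,y]=\phi^{-1}[x,y]\quad\text{and}\quad 2(1+\phi+\phi^2)D=0,
\end{equation}
and put $\delta(x,y)=(\phi+1+\phi^{-1})[x,y]$. Then there is a mapping $\eta:X\to D$, constant on the cosets of $2X+D$, such that $2\eta=0$ and $\eta(x+y)=\eta(x)+\eta(y)+\delta(x,y)$. For every such $\eta$, the pair $(\phi+\eta,\br)$ is an Engel pair. All Engel pairs arise in this way.
\end{proposition}
\begin{proof}
We have $2\delta=0$ and $3[D,X]=0$. So $\delta$ induces a symmetric alternating bilinear mapping on the $\mathbb F_2$-space $X/(2X+D)$. For an ordered basis $(e_i)$ of this space, the mapping $\eta(\sum x_ie_i)=\sum_{i<j}x_ix_j\delta(e_i,e_j)$ has the required properties.

Any such $\eta$ vanishes on $D$, and $[\eta(x),y]=0$ because this element is annihilated by $2$ and $3$. Let $f=\phi+\eta$. Then $f(x+t)=fx+\phi t$ for $t\in D$, and $f$ agrees with $\phi$ on $D$ and modulo $D$. Hence $f$ is a permutation satisfying \eqref{E3}. Moreover, $f(x+y+S_3[x,y])=f(x+y)+\delta(x,y)=fx+fy$, which is \eqref{E1}.

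Conversely, let $(f,\br)$ be an Engel pair and put $\delta(x,y)=fS_3[x,y]$. By Lemma \ref{Lm:Engel}, $2\delta=0$ and $f(x+y)=fx+fy+\delta(x,y)$. Construct $\eta$ from $\delta$ as above. Then $\phi=f-\eta$ is additive and agrees with $f$ on $D$ and modulo $D$. So $\phi$ is an automorphism, and it satisfies \eqref{Eq:Linear}.
\end{proof}

\section{Extension systems on abelian groups}

In this section $(X,+)$ is an abelian group. We find all extension systems in which $\circ_0$ is the addition.

\begin{proposition}\label{Pr:Suff}
Let $(f,\br)$ be an Engel pair on $(X,+)$ and put
\begin{equation}\label{Eq:Circ}
 x\circ_ky=x+y+S_k[x,y].
\end{equation}
Then $(f,\circ)$ is an extension system.
\end{proposition}
\begin{proof}
We use Lemma \ref{Lm:Engel} and Subsection \ref{Ss:Brackets} throughout. For a fixed $x$, the endomorphism $y\mapsto S_k[x,y]$ has square zero. Hence the translations of $\circ_k$ are bijective, and $\circ_k$ is a loop operation with identity element $0$. Condition \eqref{S1} holds because
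\[
 f(x\circ_{k+3}y)=f\big(x+y+S_3[x,y]+f^{-3}S_k[x,y]\big)=fx+fy+f^{-2}S_k[x,y]=fx\circ_kfy.
\]

To verify \eqref{S2}, write $\tau$ for $\tau(x,y,z)$ and put
\[
 p=x\circ_{k+1}y=x+y+S_{k+1}[x,y],\qquad q=z\circ_{k-1}fx=z+fx-f^{-1}S_{k-1}[x,z].
\]
Since $[x,fx]=0$ and $[D,D]=0$, we have
\begin{align*}
 [p,q]&=[x,z]+[y,z]-f^{-1}[x,y]+(k+1)[[x,y],z]+(k-1)[[x,z],y]\\
 &=[x,z]+[y,z]-f^{-1}[x,y]+2\tau.
\end{align*}
Now $S_{k+1}-f^{-1}S_k=1=S_k-f^{-1}S_{k-1}$, so the left side of \eqref{S2} is
\[
 p+q+S_k[p,q]=x+fx+y+z+[x,y]+[x,z]+S_k[y,z]+2k\tau.
\]
With $w=y+z+S_k[y,z]$, the right side of \eqref{S2} is
\[
 x+w+[x,w]+fx=x+fx+y+z+[x,y]+[x,z]+S_k[y,z]-k\tau.
\]
The two sides agree because $3\tau=0$.
\end{proof}

\begin{proposition}\label{Pr:Nec}
Let $(f,\circ)$ be an extension system on $X$ in which $\circ_0$ is the addition, and put $[x,y]=(x\circ_1y)-x-y$. Then $(f,\br)$ is an Engel pair and \eqref{Eq:Circ} holds for all $k$.
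\end{proposition}
\begin{proof}
Put $\beta_k(x,y)=(x\circ_ky)-x-y$. All the conditions $(A_d)$ hold by Proposition \ref{Pr:Propagate}.

\emph{Biadditivity.} The case $k=0$ of $(A_d)$ reads $\beta_d(x,y)+\beta_{-d}(z,f^dx)=\beta_d(x,y+z)$. Setting $y=0$ gives
\begin{equation}\label{Eq:Flip}
 \beta_{-d}(z,f^dx)=\beta_d(x,z).
\end{equation}
It follows that $\beta_d$ is additive in the second variable and $\beta_{-d}$ in the first. As $d$ is arbitrary, every $\beta_d$ is biadditive.

By \eqref{Eq:U}, $x\circ_kf^dx=U^d_x(0)$ does not depend on $k$. So $\beta_k(x,f^dx)=0$ for all $k$ and $d$, and in particular $\beta_k$ is alternating. Comparing $\beta_{-1}(fy,fx)=-\beta_{-1}(fx,fy)$ with \eqref{Eq:Flip}, we get
\begin{equation}\label{Eq:Adj}
 [fx,y]=[x,fy].
\end{equation}
By \eqref{Eq:U} with $d=0$, we have $(x\circ_1y)\circ_1x=2x+y$, that is, $[[x,y],x]=0$. Hence $\tau$ is alternating, and $\tau(x,y,f^dx)=-\tau(x,f^dx,y)=0$ for all $d$.

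\emph{The mappings $\beta_k$.} By \eqref{Eq:U} with $d=1$, we have $(x\circ_{k+1}y)\circ_kfx=x+y+[x,y]+fx$. By Lemma \ref{Lm:IP}, $x\circ_{k+1}y=(x+y+[x,y]+fx)\circ_k(-fx)$, so
\[
 \beta_{k+1}(x,y)=[x,y]+\beta_k(fx,\,y+[x,y]).
\]
Since $[f^dx,[x,y]]=0$ for all $d$, induction gives
\begin{equation}\label{Eq:Beta}
 \beta_k(x,y)=\sum_{0\le i<k}[f^ix,y]\qquad(k\ge0).
\end{equation}

\emph{Condition \eqref{E2}.} Regard both sides of \eqref{S2}, for $k=1$, as functions $\Phi(y,z)$, and compare the differences $\Phi(y,z)-\Phi(y,0)-\Phi(0,z)+\Phi(0,0)$. This gives $[\beta_2(x,y),z]=[x,[y,z]]$, which by \eqref{Eq:Beta} means
\[
 \tau(fx,y,z)=-2\tau(x,y,z).
\]
Consequently $[\beta_3(x,y),z]=(1-2+4)\tau(x,y,z)$. The operation $\circ_3$ is commutative by \eqref{S1}, so $2\beta_3=0$ and $6\tau=0$. Then $3\tau(fx,y,z)=-6\tau(x,y,z)=0$. As $f$ is onto, $3\tau=0$. This proves \eqref{E2}, and it also shows that $\tau(fx,y,z)=\tau(x,y,z)$.

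\emph{Conditions \eqref{E3} and \eqref{E1}.} If $t$ is a bracket and $w\in X$, we now have $\beta_3(w,t)=3[w,t]=0$. So $f(w+t)=f(w\circ_3t)=fw+ft$ by \eqref{S1}. Since $x\circ_4y=(x\circ_3y)+[f^3x,y]$ by \eqref{Eq:Beta}, two more applications of \eqref{S1} give
\[
 fx+fy+[fx,fy]=f(x\circ_4y)=f(x\circ_3y)+f[f^3x,y]=fx+fy+f[f^3x,y].
\]
By \eqref{Eq:Adj}, this says $f[f^3x,y]=[f^2x,y]$, which is \eqref{E3}. Now \eqref{Eq:Beta} turns $f(x\circ_3y)=fx+fy$ into \eqref{E1}, so $(f,\br)$ is an Engel pair.

Finally, \eqref{Eq:Beta} gives \eqref{Eq:Circ} for $k\ge0$, and \eqref{Eq:Flip} gives $\beta_{-k}(x,y)=-\beta_k(f^{-k}x,y)=-f^kS_k[x,y]=S_{-k}[x,y]$.
\end{proof}

\begin{theorem}[Abelian-by-cyclic Moufang loops]\label{Th:Main}
Let $(X,+)$ be an abelian group and $n\ge0$. The formulas
\[
 f(x)=axa^{-1},\qquad ax\cdot y=a(x+y+[x,y]),\qquad c=a^n
\]
define a bijection between
\begin{enumerate}
\item[(i)] the equivalence classes of marked extensions $(Q,a)$ of $X$ of degree $n$, and
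\item[(ii)] the triples $(f,\br,c)$ in which $(f,\br)$ is an Engel pair on $X$ and $c\in X$ satisfies \eqref{Eq:Close}.
\end{enumerate}
The multiplication of $Q$ is given by \eqref{Eq:Main}.
\end{theorem}
\begin{proof}
By Propositions \ref{Pr:Suff} and \ref{Pr:Nec}, the extension systems in Theorem \ref{Th:Holder} correspond to Engel pairs via \eqref{Eq:Circ}. Formula \eqref{Eq:Inner} becomes \eqref{Eq:Main}, because $S_{i+2j}[f^{-j}x,y]=f^jS_{i+2j}[x,y]=(S_{i+j}-S_{-j})[x,y]$.

For $n=0$, \eqref{Eq:Close} only says that $c=0$. Let $n>0$. Then \eqref{S3} says that $fc=c$ and $f^n=\id_X$, and \eqref{S4} says that $S_k[c,y]=f^{-k}S_n[x,y]$ for all $x$, $y$ and $k$. Taking $k=0$ and then $k=1$, we see that the latter is equivalent to $S_n=0$ and $[c,X]=0$.
\end{proof}

\section{Properties of abelian-by-cyclic Moufang loops}

In this section $(Q,a)$ is a marked extension of an abelian group $X$, of degree $n$, with triple $(f,\br,c)$. The elements $b$ for which $bX$ generates $Q/X$ are those of the form $a^ku$ with $\gcd(k,n)=1$ and $u\in X$.

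\begin{lemma}\label{Lm:Change}
Let $b=a^ku$ with $\gcd(k,n)=1$ and $u\in X$. The triple of $(Q,b)$ is given by
\begin{gather*}
 f_b(x)=f^kx+(2f^k+1)S_k[u,x],\qquad [x,y]_b=S_k[x,y]+k^2[u,[x,y]],\\
 c_b=kc+\sum_{0\le i<n}f^iu.
\end{gather*}
\end{lemma}
\begin{proof}
The triple of $a^k$ is $(f^k,S_k\br,kc)$ by \eqref{Eq:Circ}. Also $S_k[u,S_k[x,y]]=k^2[u,[x,y]]$ and $\sum_{0\le i<n}f^{ki}u=\sum_{0\le i<n}f^iu$. It therefore suffices to treat $b=au$.

By \eqref{Eq:Inner}, the equation $f_b(x)\cdot au=au\cdot x$ says that $f^{-1}f_b(x)\circ_2u=u\circ_1x$. Hence
\[
 f^{-1}f_b(x)=(u\circ_1x)\circ_2(-u)=x+(1+S_2)[u,x],
\]
which is the formula for $f_b$. Next, $(au\cdot x)y=au\cdot w$ holds for
\[
 w=(-u)\circ_1\big((u\circ_1x)\circ_1y\big)=x+y+[x,y]+2\tau(u,x,y),
\]
and $2\tau(u,x,y)=[u,[x,y]]$. Finally, $(au)^n$ is computed in the group $\langle a,u\rangle$, using $f^n=\id_X$.
\end{proof}

\begin{theorem}\label{Th:Iso}
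Let $(Q',a')$ be a marked extension of an abelian group $X'$, also of degree $n$, with triple $(f',\br',c')$. Some isomorphism $Q\to Q'$ maps $X$ onto $X'$ if and only if there are an integer $k$ coprime to $n$, an element $u\in X$ and a group isomorphism $\psi:X\to X'$ such that
\[
 f'\psi=\psi f_b,\qquad [\psi x,\psi y]'=\psi([x,y]_b)\ \text{ for all }x,y\in X,\qquad c'=\psi(c_b),
\]
where $f_b$, $\br_b$ and $c_b$ are as in Lemma \ref{Lm:Change}. If $n>0$ and $X$, $X'$ are finite of order coprime to $n$, then this criterion decides whether $Q\cong Q'$.
\end{theorem}
\begin{proof}
Given such an isomorphism, let $b$ be the preimage of $a'$ and let $\psi$ be the restriction to $X$. Conversely, given $k$, $u$ and $\psi$, Theorem \ref{Th:Main} extends $\psi$ to an isomorphism that maps $a^ku$ to $a'$. In the coprime case, $X$ and $X'$ consist of the elements of order coprime to $n$, so every isomorphism maps $X$ onto $X'$.
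\end{proof}

\begin{corollary}\label{Cr:Structure}
The loop $Q$ has the following properties.
\begin{enumerate}
\item[(i)] $Q$ splits over $X$ if and only if $c=\sum_{0\le i<n}f^iu$ for some $u\in X$.
\item[(ii)] $D$ is the smallest normal subloop of $Q$ with an associative quotient. In particular, $Q$ is a group if and only if the bracket vanishes.
\item[(iii)] $Q$ is commutative if and only if $f=\id_X$.
\item[(iv)] $(f,\br)$ is a construction pair in the sense of \cite{DV} if and only if $2D=0$. This holds whenever $3\nmid n$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) The extension splits if and only if $(au)^n=1$ for some $u\in X$. Apply Lemma \ref{Lm:Change} and replace $u$ by $-u$.

(ii) Since $ax\cdot y=a(x+y+[x,y])$, every normal subloop with an associative quotient contains $D$. Reducing \eqref{Eq:Main} modulo $D$ gives a homomorphism with kernel $D$ onto a cyclic extension of $X/D$ that is a group.

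(iii) If $Q$ is commutative, then $f=\id_X$. If $f=\id_X$, then $3D=0$ by \eqref{E1}, and \eqref{Eq:Main} becomes $a^ix\cdot a^jy=a^{i+j}(x+y+(i-j)[x,y])$, which is commutative.

(iv) The bracket is symmetric if and only if $2D=0$. In that case $\tau$ is annihilated by $2$ and $3$, so $\tau=0$. By Lemma \ref{Lm:Engel}(iv), the set $\{k:2S_k=0\}$ is a subgroup of $\Z$ that contains $3$ and $n$. If $3\nmid n$, it contains $1$.
\end{proof}

Part (iv) shows that the construction pairs of \cite{DV} suffice for every $X$ when $3\nmid n$. We also recover the theorem of \cite{Gagola2012}: the subloop $\langle a^3\rangle X$ has bracket $S_3\br$, and $2S_3=0$, so it is a group whenever $X$ has no element of order two.

In the next theorem the new assertion is necessity. For the existence of such loops see \cite{GZ2013,Rajah} and the classical examples of orders $16$ and $81$. We give a uniform construction for completeness.

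\begin{theorem}\label{Th:Orders}
Let $m$ and $n$ be positive integers. There is a nonassociative Moufang loop with an abelian normal subgroup of order $m$ and cyclic quotient of order $n$ if and only if there are a prime $\ell\mid n$ and a prime power $q>1$ with $q^3\mid m$ such that one of the following holds:
\begin{enumerate}
\item[(a)] $q=\ell\in\{2,3\}$;
\item[(b)] $q\equiv1\pmod\ell$, and either $\ell=3$ or $q$ is even.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $Q$ is nonassociative and $|X|=m$, so that $D\ne0$. Make $D$ and $X/D$ into modules over $R=\Z[t,t^{-1}]$, with $t$ acting as $f^{-1}$ on $D$ and as $f$ on $X/D$. By \eqref{Eq:Class3}, the submodule $[D,X]$ is proper in $D$, so it lies in a maximal submodule $D_0$. Then $D/D_0\cong R/\mathfrak m=F$ is a finite field, say of order $q$. By \eqref{E3}, the bracket induces a nonzero alternating $F$-bilinear form on $(X/D)/\mathfrak m(X/D)$. This space thus has dimension at least two, and $q^3\mid m$.

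Let $\lambda$ be the image of $t$ in $F$. From $S_n=0$ and $2S_3=0$ we get
\[
 \sum_{0\le i<n}\lambda^i=0\quad\text{and}\quad 2(1+\lambda+\lambda^2)=0.
\]
If $\lambda=1$, then $q$ is a prime dividing $n$ and $6$, which is (a). Otherwise $\lambda^n=1$, and we let $\ell$ be a prime divisor of the order of $\lambda$. Then $\ell$ divides $n$ and $q-1$. If $q$ is odd, then $\lambda^3=1$ and $\ell=3$. This is (b).

Conversely, let $\lambda\in\mathbb F_q$ be $1$ in case (a) and an element of order $\ell$ in case (b). Put $\kappa=\lambda+1+\lambda^{-1}$. In both cases $2\kappa=0$ and $\sum_{0\le i<\ell}\lambda^i=0$. On $\mathbb F_q^3$ define
\[
 [x,y]=(0,0,x_1y_2-x_2y_1),\qquad f(x)=(\lambda x_1,\ \lambda x_2,\ \lambda^{-1}x_3+\kappa x_1x_2).
\]
Conditions \eqref{E2} and \eqref{E3} are clear. Condition \eqref{E1} holds because $f(x+y+S_3[x,y])-fx-fy=(0,0,2\kappa x_1y_2)=0$. We have $S_\ell=0$. The last coordinate of $f^\ell(x)$ is $x_3+x_1x_2\sum_{0\le i<3\ell}\lambda^i=x_3$, so $f^\ell=\id$. Add a direct summand of order $m/q^3$ on which the bracket is zero and $f$ is the identity, and apply Theorem \ref{Th:Main} with $c=0$.
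\end{proof}

We close with two examples that are not covered by the construction of \cite{DV} and by the series of \cite{GZ2013}, respectively.

\begin{example}
Triple brackets need not vanish. Let $V=\mathbb F_3^3$ and $X=V\oplus\Lambda^2V\oplus\Lambda^3V$. Put $[v,w]=v\wedge w$ and $[s,v]=-[v,s]=s\wedge v$ for $v,w\in V$ and $s\in\Lambda^2V$, and let all other brackets of homogeneous elements be zero. With $f=\id_X$, $n=3$ and $c=0$ we obtain a commutative Moufang loop of order $3^8$ in which $\tau\ne0$. This example, and the formula in the proof of Corollary \ref{Cr:Structure}(iii), should be compared with Bruck's construction of commutative Moufang loops from groups of exponent three \cite{Bruck1946}.
\end{example}

\begin{example}
Let $W=\Z[\omega]$, where $\omega$ is a primitive complex cube root of unity, and let $X=W/4W\oplus W/2W$. Put $f(x)=\omega x$ and $[x,y]=\big(2\,\overline{(x_1y_2-x_2y_1)},\,0\big)$, where the bar is complex conjugation. Then $\tau=0$ and $S_3=0$, and $(f,\br)$ is an Engel pair. With $n=3$ and $c=0$ we obtain a nonassociative Moufang loop of order $3\cdot2^6$. By Theorem \ref{Th:Orders}, all its proper subloops and proper quotients are groups. Its normal Sylow $2$-subgroup $\Z_4^2\times\Z_2^2$ is not of the form $R\oplus R\oplus R$. So the series of \cite{GZ2013} does not contain all minimal examples with $|X|$ and $n$ coprime.
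\end{example}

\end{document}
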